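\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Poi}{\operatorname{Poi}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A sharp noise threshold for learning the signal spectrum\\ of information plus noise kernel random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ points in $\R^p$, each the sum of a signal and an independent noise, and want the $d$ largest eigenvalues of the kernel operator of the signal. The signal distribution is arbitrary, the noise need not be small, and $n$, $p$ and $d$ are unrelated. The loss is the $\ell_1$ distance.

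For the Gaussian kernel with bandwidth $h$ and known Gaussian noise of bounded total variance, we find a sharp threshold. Let $\sigma^2$ be the largest variance of the noise in any direction. If $\sigma<h/2$, the minimax risk has exact order $1\wedge\sqrt{d/(n\log(e+d/n^{1/3}))}$, the same as without noise. If $\sigma>h/2$ and $d=n^\beta$, $0<\beta<1$, it is $(d/n)^{h^2/(8\sigma^2)+o(1)}$. In both cases, consistent estimation is possible if and only if $d=o(n\log n)$. The upper bounds extend to multivariate $t$ and other infinitely divisible noises. For polynomial inner-product kernels, we also find the exact price of not knowing the noise.

Removing noise destroys positivity. Our main tool is therefore a general theorem: the spectrum of the mean of any random self-adjoint operator with square integrable trace norm can be estimated at the first rate above.
\end{abstract}

\section{Introduction}

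Given a positive semidefinite kernel $k$ and a distribution $P$, let
\[
T_Pg(x)=\int k(x,y)g(y)\,dP(y).
\]
The eigenvalues $\lambda_1(T_P)\ge\lambda_2(T_P)\ge\cdots$ of this operator are the population quantities behind kernel PCA, and they determine the effective dimension in kernel regression. Koltchinskii and Gin\'e (2000) showed that they are the limits of the eigenvalues of the matrix $k(Y_i,Y_j)/n$, when the $Y_i$ are sampled from a fixed $P$.

El Karoui (2010) asked what is left of this picture when one sees only
\[
X_i=Y_i+Z_i\in\R^p,\qquad i=1,\dots,n,
\]
where the noise $Z_i$ is high dimensional and has a norm comparable to that of $Y_i$. He proved that the noisy kernel matrix is close to a kernel matrix of the signal. For distance kernels the kernel changes, and under elliptical noise it changes in a random way. He ended by suggesting that corrections, depending on what is known about the noise, could lead back to the pure signal. Later work found robust normalizations [El Karoui and Wu (2016), Landa, Coifman and Kluger (2021)] and described the spectra of noisy graph Laplacians [Ding and Wu (2023), Ageev and Aizenbud (2026)]. These papers study particular procedures. They leave open the underlying statistical question: \emph{how much of the spectrum of $T_P$ can be learned from noisy data, and what does the noise cost?}

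We study this question with no assumption on the signal. The object of interest is
\begin{equation}\label{eq:risk}
\cR(n,d)=\inf_{\hat\lambda}\ \sup_P\ \E\sum_{a=1}^d|\hat\lambda_a-\lambda_a(T_P)|,
\end{equation}
where $\hat\lambda$ is a possibly randomized function of $X_1,\dots,X_n$. On clean data, the eigenvalues of the kernel matrix have risk $O(\sqrt{d/n})$. There are only $n$ of them, so they are not uniformly consistent for $d\ge 2n$.

Two lines of work show that empirical eigenvalues can sometimes be improved on. The first concerns covariance matrices of vectors that are linear images of independent coordinates. El Karoui (2008) inverted the Mar\v{c}enko--Pastur equation, and Kong and Valiant (2017) obtained consistency with fewer samples than dimensions. Kernel features do not have this structure. The second concerns the sorted probabilities of a distribution on $d$ symbols, which is problem \eqref{eq:risk} for $k(x,y)=1_{x=y}$ and no noise. Valiant and Valiant (2011) found that about $d/\log d$ samples are needed and suffice. Han, Jiao and Weissman (2018) obtained the minimax rate $\sqrt{d/(n\log n)}$, up to an additional term $n^{o(1)}(\sqrt{d/n}\wedge n^{-1/3})$. Their estimator treats the symbols one at a time, which amounts to knowing the eigenvectors. Logarithmic gains were also obtained recently for quantum states, in a different observation model [Pelecanos et al.\ (2026)].

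Our answers are expressed through
\[
\ell(d)=\log(e+d/n^{1/3}),\qquad r(n,d)=1\wedge\sqrt{\frac{d}{n\,\ell(d)}}.
\]
Consider the Gaussian kernel and Gaussian noise of bounded total variance. If the standard deviation of the noise in every direction is below half the bandwidth, then $\cR(n,d)\asymp r(n,d)$ for all $n$, $p$ and $d$. This is also the rate without noise, and the condition holds for large $p$ in the Gaussian model of El Karoui (2010). The constant one half is sharp: above it the rate is polynomially slower, and we find the exponent. On both sides of the threshold one can learn any $o(n\log n)$ leading eigenvalues, which is more than the clean kernel matrix possesses. Multivariate $t$ noise satisfies the same upper bounds. For polynomial inner-product kernels the rate is $r(n,d)$ if the noise can be sampled, and $1\wedge(r(n,d)+d/p)$ if it is unknown and elliptical.

It is not hard to build from $X_i$ an unbiased estimate of the signal operator. That estimate is indefinite and in general has infinite rank, and nothing is known about its eigenvectors. The main step is to show that a logarithm can be gained over the empirical eigenvalues even in this generality.

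\section{Results}

We write $\|A\|$, $\|A\|_2$ and $\|A\|_1$ for the operator, Hilbert--Schmidt and trace norms. For a compact self-adjoint $A$, $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ are its positive eigenvalues, completed by zeros. The letter $\Pi$ denotes the function $\Pi(t)=0\vee t\wedge1$. Constants $c,C>0$ are absolute unless we say otherwise. The $Y_i\sim P$ and the $Z_i$ are two independent i.i.d.\ sequences.

If $k(x,y)=\langle\phi(x),\phi(y)\rangle$, then $T_P$ has the same nonzero eigenvalues as
\[
S_P=\int\phi(y)\phi(y)^*\,dP(y).
\]
In particular, its eigenvalues are monotone in the measure $P$. The function $d/\ell(d)$ is increasing, and $r(n,d)\to0$ if and only if $d=o(n\log n)$.

We first state the result for Gaussian noise. Sections \ref{sec:mean} and \ref{sec:id} prove the upper bounds and Section \ref{sec:lower} the lower bounds. Section \ref{sec:dot} treats inner-product kernels.

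\subsection{The case of Gaussian noise}

\begin{theorem}\label{thm:gauss}
Let $k(x,y)=\exp(-\|x-y\|^2/2h^2)$ and $Z_i\sim\mathcal N(0,\Sigma)$, with $\Sigma$ known. Put
\[
\alpha=\frac{h^2}{4\|\Sigma\|}.
\]
\begin{itemize}
\item[(a)] For all $n,p,d\ge1$ and every $\gamma\in(0,1]$ with $\gamma<\alpha$,
\[
c\,r(n,d)\le\cR(n,d)\le C\det(I-4\gamma\Sigma/h^2)^{-1/2}\,r(n,d)^\gamma .
\]
\item[(b)] Fix $\alpha\in(0,\infty)$ and $\beta\in(0,1)$, and let $d=\lfloor n^\beta\rfloor$. As $n\to\infty$,
\[
\cR(n,d)\ge(d/n)^{\alpha/2+o(1)},
\]
where the $o(1)$ depends only on $n$, $\alpha$ and $\beta$.
\end{itemize}
\end{theorem}

The determinant factor is at most $\exp\{2\gamma\tr(\Sigma)/(h^2(1-\gamma/\alpha))\}$, so the dimension does not enter. Suppose that $\tr(\Sigma)/h^2$ stays bounded. The theorem then has three consequences.
\begin{itemize}
\item If $\alpha\ge1+\varepsilon$, then $\cR(n,d)\asymp r(n,d)$. The noise costs only a constant factor.
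\item For fixed $\alpha$ and $d=\lfloor n^\beta\rfloor$, we have $\cR(n,d)=(d/n)^{(1\wedge\alpha)/2+o(1)}$.
\item $\cR(n,d)\to0$ if and only if $d=o(n\log n)$.
\end{itemize}
In our normalization, the assumption of Theorem 2.1 in El Karoui (2010) is $\tr(\Sigma^2)\to0$. For fixed $h$ it forces $\alpha\to\infty$, which puts us in the first case.

\subsection{The spectrum of the mean of a random operator}\label{sec:mean}

\begin{theorem}\label{thm:mean}
Let $A,A_1,\dots,A_n$ be i.i.d.\ self-adjoint trace class operators on a separable Hilbert space, with $\E\|A\|_1^2\le\Gamma^2$. There is a randomized estimator $(\hat\lambda_a)_{a\ge1}$, depending only on $\Gamma$ and $A_1,\dots,A_n$, such that for every $d\ge1$,
\[
\E\sum_{a=1}^d|\hat\lambda_a-\lambda_a(\E A)|\le C\,\Gamma\,r(n,d).
\]
\end{theorem}

The operators need not be positive, have low rank or commute.

Here is the idea. With a Poisson number of factors, the ordered product $\prod_j(I+isA_j)$ is unbiased for an exponential of $\E A$, but it can be enormous. We replace $A_j$ by $A_j(I-\zeta A_j)^{-1}$. For $\Im\zeta\ge s$ all factors become contractions, and the variance is small. The price is a bias of the same order as that of the empirical eigenvalues. However, the mean is holomorphic in $\zeta$ on the whole upper half-plane. A contour shift then divides the bias by $\tau$ and multiplies the standard deviation by $e^{6\tau}$, and we can afford $\tau\asymp\ell(d)$.

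Traces of ordered products are generating functions for the increasing cycle statistics of Kong and Valiant (2017), which build on Li, Nguyen and Woodruff (2014). Trading bias for exponentially growing variance goes back to Lepski, Nemirovski and Spokoiny (1999); see Polyanskiy, Suresh and Wu (2017) for a use of complex analysis to this end. Dyadic frequency decompositions are a standard tool for functions of operators [Peller (1985)].

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We may assume that $\Gamma=1$ and that the space is complex. Put $m=n/2$ and $B=m\E A$, so that $\|B\|_1\le m$. Draw $M\sim\Poi(m)$ independently of the data. On $\{M>n\}$ we return zeros. This adds at most $2/n\le Cr(n,d)$ to the risk, so we may argue as if $A_1,\dots,A_M$ were always available.

\smallskip\noindent- \textit{Products of contractions.}
For $\Im\zeta>0$, let
\[
A^\zeta=A(I-\zeta A)^{-1},\qquad B_\zeta=m\E A^\zeta,\qquad c_\zeta=|\zeta|/\Im\zeta .
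\]
For real $t$ we have $|1-\zeta t|\ge1/c_\zeta$ and $\Im\{t/(1-\zeta t)\}\ge0$. Hence $\zeta\mapsto B_\zeta$ is holomorphic in trace norm, and
\begin{equation}\label{eq:basic}
\|A^\zeta\|_1\le c_\zeta\|A\|_1,\qquad \Im B_\zeta\succeq0,\qquad \|B_\zeta-B\|_1\le m|\zeta|c_\zeta .
\end{equation}
The last bound uses $A^\zeta-A=\zeta A^2(I-\zeta A)^{-1}$. Moreover,
\[
\Bigl|1+\frac{ist}{1-\zeta t}\Bigr|=\frac{|1-(\zeta-is)t|}{|1-\zeta t|}\le1\qquad\text{for }0<s\le\Im\zeta .
\]
So $I+isA^\zeta$ is a contraction for such $s$. Define
\[
W(s,\zeta)=\frac1{is}\tr\Bigl[\prod_{j=1}^M(I+isA_j^\zeta)-I\Bigr],\qquad F(s,H)=\frac1{is}\tr(e^{isH}-I),
\]
with the product taken in the order of the indices. Given $M$, the product has mean $(I+is\E A^\zeta)^M$. Averaging over $M$ gives $e^{isB_\zeta}$.

Deleting the $j$th factor changes $W$ by at most $c_\zeta\|A_j\|_1$. Thus $|W|\le c_\zeta\sum_{j\le M}\|A_j\|_1$, and $\var(W\mid M)\le Mc_\zeta^2$ by the Efron--Stein inequality. For the same reason, $\E(W\mid M)$ is a $c_\zeta$-Lipschitz function of $M$. Therefore
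\begin{equation}\label{eq:W}
\E W(s,\zeta)=F(s,B_\zeta),\qquad \var W(s,\zeta)\le2mc_\zeta^2\qquad(0<s\le\Im\zeta).
\end{equation}

\smallskip\noindent- \textit{A perturbation inequality.}
Let $H_0,H_1$ be trace class with $\Im H_0,\Im H_1\succeq0$, and let $H_t=H_0+t(H_1-H_0)$. For $t\in[0,1]$, $(e^{isH_t})_{s\ge0}$ is a contraction semigroup. Differentiating under the trace gives
\[
F(s,H_1)-F(s,H_0)=\int_0^1\tr[e^{isH_t}(H_1-H_0)]\,dt .
\]
In particular, $|F(s,H_1)|\le\|H_1\|_1$. Every continuous contraction semigroup is the compression of a continuous unitary group [Sz.-Nagy and Foias (1970), Theorem I.8.1]. So for integrable $\theta$,
\[
\Bigl\|\int_0^\infty\theta(s)e^{isH_t}ds\Bigr\|\le\sup_{y\in\R}|\check\theta(y)|,\qquad\text{where }\check\theta(y)=\int_0^\infty\theta(s)e^{isy}ds .
\]
Let $\theta\in C_c^\infty(0,\infty)$. Apply this bound to $\theta(s)\int e^{-isx}g(x)\,dx$, where $|g|\le1$ and $g$ has compact support. The transform of that function is $g*\check\theta$. Taking the supremum over $g$, we get
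\begin{equation}\label{eq:pert}
\int_\R\Bigl|\int_0^\infty e^{-isx}\theta(s)[F(s,H_1)-F(s,H_0)]\,ds\Bigr|dx\le\|\check\theta\|_{L^1}\|H_1-H_0\|_1 .
\end{equation}

\smallskip\noindent- \textit{The contour shift.}
Let $J(z)=c_J(\sin z/z)^6$, normalized so that $\int_\R J=1$. This entire function satisfies
\begin{equation}\label{eq:J}
|J(u+iv)|\le Ce^{6|v|}(1+|u|)^{-6},\qquad\int_\R J(u+iv)\,du=1 .
\end{equation}
Fix $\tau\ge1$. For $0<s\le\rho$, put
\[
W_\rho(s)=\int_\R W\bigl(s,\rho(u+i\tau)/\tau\bigr)J(u+i\tau)\,du .
\]
On this line $\Im\zeta=\rho$ and $c_\zeta\le1+|u|$. By \eqref{eq:W}, \eqref{eq:J} and Minkowski's inequality,
\begin{equation}\label{eq:var}
\var W_\rho(s)\le Ce^{12\tau}m .
\end{equation}
The function $z\mapsto F(s,B_{\rho z/\tau})$ is holomorphic and bounded by $m(1+|\Re z|)$ for $\Im z\ge1$. Cauchy's theorem and \eqref{eq:basic} therefore give
\begin{equation}\label{eq:shift}
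\E W_\rho(s)=\int_\R F(s,B_{\rho(u+i)/\tau})J(u+i)\,du,\qquad
\|B_{\rho(u+i)/\tau}-B\|_1\le\frac{m\rho}{\tau}(1+u^2).
\end{equation}

\smallskip\noindent- \textit{Estimating the counting function.}
For $x>0$, let $N(x)$ be the number of eigenvalues of $B$ above $x$. For $x<0$, let $-N(x)$ be the number below $x$. Then $N$ is integrable and $\int e^{isx}N(x)\,dx=F(s,B)$. Fix a smooth probability density $\kappa$ supported in $[0,1]$, and write $\hat\kappa(t)=\int e^{-ity}\kappa(y)\,dy$. For $\delta>0$, set
\[
N_\delta(x)=\int N(x+\delta y)\kappa(y)\,dy=\frac1\pi\Re\int_0^\infty e^{-isx}\hat\kappa(\delta s)F(s,B)\,ds .
\]
Fix a smooth $\chi\ge0$, supported in $[1/4,1]$, with $\sum_{\rho\in2^{\mathbb Z}}\chi(s/\rho)=1$ for $s>0$. Our estimator of $N_\delta$ is the absolutely convergent expression
\[
\widehat N(x)=\frac1\pi\Re\sum_{\rho\in2^{\mathbb Z}}\int_0^\infty e^{-isx}\theta_\rho(s)W_\rho(s)\,ds,\qquad\theta_\rho(s)=\hat\kappa(\delta s)\chi(s/\rho).
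\]
The norm $\|\check\theta\|_{L^1}$ is invariant under dilations of $\theta$. So $\|\check\theta_\rho\|_{L^1}$ is at most a constant times the $C^2$ norm of $t\mapsto\hat\kappa(\delta\rho t)\chi(t)$. Since $\hat\kappa$ is a Schwartz function, this is at most $C(1+\delta\rho)^{-2}$. By \eqref{eq:pert}, \eqref{eq:J} and \eqref{eq:shift},
\begin{equation}\label{eq:bias}
\|\E\widehat N-N_\delta\|_{L^1}\le C\sum_{\rho\in2^{\mathbb Z}}\frac{m\rho}{\tau(1+\delta\rho)^2}\le\frac{Cm}{\tau\delta}.
\end{equation}
By Plancherel's identity and \eqref{eq:var},
\begin{equation}\label{eq:noise}
\E\|\widehat N-\E\widehat N\|_{L^2}^2\le Ce^{12\tau}m/\delta .
\end{equation}

\smallskip\noindent- \textit{From counts to eigenvalues.}
We treat the blocks $D\le a<2D$, $D=1,2,4,\dots$, separately. Suppose first that $n^{1/3}\le D\le n\ell(D)$. Take
\[
\tau=1+\tfrac1{10}\log(D/n^{1/3}),\qquad\delta=\sqrt{\frac m{D\tau}},\qquad
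\hat\lambda_a=\frac1m\int_0^{m/D}\Pi(\widehat N(x)-a+1)\,dx .
\]
We have $\lambda_a(B)\le m/D$, and $N(x+\delta)\le N_\delta(x)\le N(x)$ for $x>0$. So with $N_\delta$ in place of $\widehat N$, the last integral would lie in $[\lambda_a(B)-\delta,\lambda_a(B)]$. Also $\sum_a|\Pi(u-a+1)-\Pi(v-a+1)|\le|u-v|$. Using \eqref{eq:bias}, \eqref{eq:noise} and the Cauchy--Schwarz inequality on $[0,m/D]$,
\begin{align*}
\E\sum_{D\le a<2D}|m\hat\lambda_a-\lambda_a(B)|
&\le D\delta+\frac{Cm}{\tau\delta}+\frac{Ce^{6\tau}m}{\sqrt{D\delta}}\\
&\le C\sqrt{\frac{mD}\tau}\Bigl[1+e^{6\tau}\tau^{3/4}(m/D^3)^{1/4}\Bigr].
\end{align*}
The bracket is bounded, because $e^{6\tau}\tau^{3/4}\le e^{7\tau}\le e^7(D^3/n)^{1/4}$. As $\tau\ge c\ell(D)$, the block contributes at most $C\sqrt{D/(n\ell(D))}$ to the risk.

For $D<n^{1/3}$, let $\hat\lambda_a=\lambda_a(\bar A)$, where $\bar A$ is the sample mean. By the Hoffman--Wielandt inequality the block contributes at most $\sqrt D\,\E\|\bar A-\E A\|_2\le\sqrt{D/n}$. Since $\ell(D)\le2$, this is the same bound.

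For $D>n\ell(D)$, let $\hat\lambda_a=0$. All such blocks together contribute at most $1$, and they matter only when $r(n,d)=1$.

Finally, $\ell(2D)\le(1+\log2)\ell(D)$. So the numbers $\sqrt{D/\ell(D)}$ grow geometrically, and the sum over $D\le d$ is at most $Cr(n,d)$.
\end{proof}

\subsection{The case of infinitely divisible noise}\label{sec:id}

We now consider translation invariant kernels,
\[
k(x,y)=\int e^{i\xi'(x-y)}\,\Lambda(d\xi),
\]
where $\Lambda$ is a symmetric probability measure on $\R^p$.

\begin{theorem}\label{thm:id}
Suppose that the noise is infinitely divisible, with known characteristic function $\varphi$. Then, for all $n,p,d$,
\[
\cR(n,d)\le C\int\min\bigl\{1,\;r(n,d)\,|\varphi(\xi)|^{-4}\bigr\}\,\Lambda(d\xi).
\]
\end{theorem}

For the Gaussian kernel, $\Lambda=\mathcal N(0,I/h^2)$. For Gaussian noise, $|\varphi(\xi)|^{-4}=e^{2\xi'\Sigma\xi}$. Since $1\wedge t\le t^\gamma$, a Gaussian integral gives the upper bound in Theorem \ref{thm:gauss}(a).

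The same bound holds for elliptical noise $Z=RG$, where $G\sim\mathcal N(0,\Sigma)$ and $R^2$ is independent of $G$ and infinitely divisible with mean $1$. Indeed $Z$ is then infinitely divisible, and $\varphi(\xi)\ge e^{-\xi'\Sigma\xi/2}$ by Jensen's inequality. This covers the multivariate $t$ distributions with finite covariance [Grosswald (1976)].

\begin{proof}[Proof of Theorem \ref{thm:id}]
We divide by $\varphi$, as in classical deconvolution [Stefanski and Carroll (1990)]. The point is to bound the trace norm without reference to the dimension.

Take $\phi(y)=(e^{i\xi'y})_\xi\in L^2(\Lambda)$, so that $S_P$ has kernel $\E e^{i(\xi-\eta)'Y}$. Let $E=\{\xi:r(n,d)\le|\varphi(\xi)|^4\}$, and let $S^E$ be the compression of $S_P$ to $L^2(E,\Lambda)$. Compression decreases each eigenvalue, so
\begin{equation}\label{eq:compress}
\sum_a|\lambda_a(S_P)-\lambda_a(S^E)|=\tr S_P-\tr S^E=\Lambda(E^c).
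\end{equation}
Let $A(x)$ be the operator on $L^2(E,\Lambda)$ with Hermitian kernel $e^{i(\xi-\eta)'x}/\varphi(\xi-\eta)$. It is unitarily equivalent to $A(0)$.

Write $\varphi=e^{-\psi}$, where $\psi$ is the L\'evy--Khintchine exponent, with Gaussian part $Q$ and L\'evy measure $\varpi$. The kernel
\[
b(\xi,\eta)=\psi(\xi)+\overline{\psi(\eta)}-\psi(\xi-\eta)=\xi'Q\eta+\int(1-e^{i\xi'z})(1-e^{-i\eta'z})\,\varpi(dz)
\]
is continuous and positive semidefinite, with $b(\xi,\xi)=2\Re\psi(\xi)$. Now
\[
\frac1{\varphi(\xi-\eta)}=\sum_{j\ge0}\frac{(-1)^j}{j!}\,e^{\psi(\xi)}\,b(\xi,\eta)^j\,\overline{e^{\psi(\eta)}} .
\]
Up to its sign, each term is a positive semidefinite kernel. Its trace norm is thus the integral of the modulus of its diagonal. Summing,
\[
\|A(x)\|_1\le\int_Ee^{4\Re\psi}\,d\Lambda=\int_E|\varphi|^{-4}\,d\Lambda .
\]
By independence of signal and noise, $\E A(X)=S^E$. We apply Theorem \ref{thm:mean} to the $A(X_i)$ and add \eqref{eq:compress}.
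\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\subsubsection{The cost of sampling}

\begin{proposition}\label{prop:lower}
Let $0<\nu\le1$. Suppose that the signal space contains $d\vee2$ points whose kernel matrix equals $(1-\nu)\mathbf{11}'+\nu I$, or can be made arbitrarily close to it. Then $\cR(n,d)\ge c(\nu)\,r(n,d)$, for every noise distribution.
\end{proposition}

For the Gaussian kernel we take points far apart and $\nu=1$. This completes the proof of Theorem \ref{thm:gauss}(a). When $p\ge d\vee 2$, orthonormal vectors work too, with $\nu=1-e^{-1/h^2}$, so the signal may then be taken bounded.

The proof uses local mixtures that are hard to tell apart, in the manner of Han, Jiao and Weissman (2018). Oscillating priors let us treat all $n$ and $d$ at once.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
An estimator can add noise by itself, so we may assume there is none. By continuity we may assume that the kernel matrix of the points $y_0,y_1,\dots$ is exactly as stated. Constants may depend on $\nu$. Let $m_0$ be a large constant. Since $\cR$ is nonincreasing in $n$, we may assume that $n$ is large in terms of $m_0$.

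Suppose first that $d\le m_0$. Give two points the masses $\cos^2t$ and $\sin^2t$. As $t$ goes from $0$ to $\pi/4$, $\lambda_1$ goes from $1$ to $1-\nu/2$. Cut this range into $2\lceil\sqrt n\rceil$ equal steps. Across one of them, $\lambda_1$ changes by at least $c/\sqrt n$, while the two samples have Hellinger affinity at least $0.9$. Hence $\cR\ge c/\sqrt n$, which suffices.

\smallskip\noindent- \textit{The prior.}
For $d>m_0$, put $\rho=\sqrt{n/d}$, $b=1\wedge\rho$ and
\[
K=1\vee\Bigl\lfloor\rho\wedge\frac{d-1}{m_0}\Bigr\rfloor,\qquad m=\Bigl\lfloor\frac{d-1}K\Bigr\rfloor,\qquad\Omega=\frac{12}b\vee8\sqrt{\log m}.
\]
Then $Kb\le\rho$, $Km\ge d/4$ and $m_0\le m\le2(m_0\vee d/\rho)$. As $d/\rho=(d/n^{1/3})^{3/2}$, we get $\log m\le C(m_0)\ell(d)$.

Split the indices $1,\dots,Km$ into $K$ groups of size $m$. For group $j$, draw a fair sign $\pm$. Then draw the $t_a$ of that group independently from the density
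\[
J_j(t)(1\pm\cos\Omega t),\qquad J_j(t)=b^{-1}J((t-\rho_j)/b),\qquad\rho_j=\rho+2jb .
\]
The Fourier transform of $J_j$ vanishes outside $[-6/b,6/b]$. So these are probability densities, and their moments up to order four do not depend on the sign.

Let $x_a=t_a^2$, $x_0=2n$ and $V=\sum_{a\ge0}x_a$. Let $P$ put mass $x_a/V$ on $y_a$. The $x_a$ are uncorrelated, so
\[
2n\le\E V\le Cn,\qquad\var V\le Cd\rho^2b^2=Cnb^2 .
\]
Suppose we observe independent counts $N_a\sim\Poi(x_a)$. Except with probability at most $2/n$, their total is at least $n$, and then they yield a sample of size $n$ from $P$. Put $x_a^*=V\lambda_a(T_P)/\nu$. An estimator with worst-case risk $\cR$ thus gives functions $\hat x_a=\hat\lambda_a\E V/\nu$ of the counts such that
\begin{equation}\label{eq:red}
\Delta:=\E\sum_{a\le d}|\hat x_a-x_a^*|\le Cn(\cR+2/n)+Cb\sqrt n .
\end{equation}

\smallskip\noindent- \textit{The signs cannot be recovered.}
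The map $z\mapsto(e^{-z^2}z^{2l}/l!)_{l\ge0}$ is entire with values in $\ell_1$, and its norm at $t+iv$ is $e^{2v^2}$. We shift the line of integration to $v=\Omega/8$ and use \eqref{eq:J}:
\[
\Bigl\|\int J_j(t)e^{i\Omega t}\Poi(t^2)\,dt\Bigr\|_{\ell_1}\le Ce^{6v/b-\Omega v+2v^2}\le Ce^{-\Omega^2/32}\le Cm^{-2}.
\]
So the two possible laws of the counts of group $j$ are within $C/m\le1/2$ in total variation.

\smallskip\noindent- \textit{The signs affect the spectrum.}
Define
\[
G_j(x)=(1-|\sqrt x-\rho_j|/b)_+\cos(\Omega\sqrt x),\qquad S_j=\sum_{a\ge1}G_j(x_a).
\]
Given its sign, group $j$ contributes to $S_j$ a term with variance at most $m$. The two conditional means differ by
\[
2m\int J_j(t)\bigl(1-\bigl||t|-\rho_j\bigr|/b\bigr)_+\cos^2(\Omega t)\,dt\ge cm,
\]
because $\Omega b\ge12$. By Chebyshev's inequality, every estimator of $S_j$ has mean absolute error at least $cm$. This holds even if all $x_a$ outside group $j$ are revealed.

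The $G_j$ have essentially disjoint supports, on which $\sqrt x\ge\rho$. Hence $\sum_j|G_j'|\le\Omega/\rho$. By interlacing, the counting functions of $(x_a^*)$ and $(x_a)_{a\ge1}$ differ by at most $2$. The total variation of $G_j$ is at most $2+2\Omega b$, so $|S_j-\sum_aG_j(x_a^*)|\le5\Omega b$. Estimating $S_j$ by $\sum_aG_j(\hat x_a\vee 0)$ and summing over $j$, we find
\[
cKm\le(\Omega/\rho)\Delta+5K\Omega b .
\]
Now $\Omega b\le12+8\sqrt{\log m}=o(\sqrt m)$. For large $m_0$ this gives $\Delta\ge c\sqrt{nd}/\Omega$, and it also lets us absorb the last term of \eqref{eq:red}. Therefore
\[
\cR+\frac2n\ge\frac c\Omega\sqrt{\frac dn}\ge c\min\Bigl\{1,\sqrt{\frac d{n\log m}}\Bigr\}\ge c\,r(n,d).
\]
Since $r(n,d)\ge c/\sqrt n$ and $n$ is large, the result follows.
\end{proof}

\subsubsection{The cost of noise above the threshold}

Take $h=1$ and noise variance $\sigma^2$. A modulation of the signal distribution at frequency $\omega$ is damped in the data by $e^{-\sigma^2\omega^2/2}$. In the operator it couples the frequencies $-\omega/2$ and $\omega/2$, and so it moves eigenvalues of size $e^{-\omega^2/8}$. The two scales cross at $\sigma=1/2$. A related threshold is known for deconvolution in homodyne tomography [D'Ariano, Leonhardt and Paul (1995)].

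\begin{proof}[Proof of Theorem \ref{thm:gauss}(b)]
We rescale so that $h=1$, and put the signal on a top eigendirection of $\Sigma$. The other coordinates are independent noise. So we may take $p=1$ and $\sigma^2=1/(4\alpha)$. Let $\mathrm n_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. Fix $\varepsilon\in(0,1/4)$ and $q=\lceil2/\varepsilon\rceil$. Constants may depend on $\alpha,\beta,\varepsilon$, and $n$ is large. Define $\omega\asymp\sqrt{\log n}$ and $\eta$ by
\begin{equation}\label{eq:omega}
\eta^2=e^{-(1-\varepsilon)^2\sigma^2\omega^2}=n^{-(1-\beta+\varepsilon)} .
\end{equation}

\smallskip\noindent- \textit{A family of lattice distributions.}
Let $y_j=j\pi/\omega$, $L=2\lceil\omega^3\rceil$ and $K=\lceil\omega^4\rceil$. Let $Q_0$ be uniform on the $y_j$ with $j$ even and $-L\le j\le2K+2L$. There are $K'=K+3L/2+1$ such points. Let $w_j$ be the probability that $1\le j-U\le2K$, where $U$ is binomial$(L,1/2)$. Then $w$ is supported in $[1,2K+L]$ and equals $1$ for $L<j\le2K$. Put
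\[
\mu=\frac1{K'}\sum_j(-1)^jw_j\delta_{y_j},\qquad Q_\theta=Q_0-\theta\mu\quad(0\le\theta\le1/2).
\]
The Fourier transform of $\mu$ satisfies $|\hat\mu(\xi)|\le2|\sin(\pi\xi/2\omega)|^L$. In particular $\mu$ has mass zero, and each $Q_\theta$ is a probability measure with at most $2K'$ atoms.

For $|\xi|\le(1-\varepsilon)\omega$, we have $|\hat\mu(\xi)|\le2\cos(\pi\varepsilon/2)^L\le\eta$. Fourier inversion then gives $|\mu*\mathrm n_\sigma|\le C\eta$. On the convex hull of the support of $Q_0$, we have $Q_0*\mathrm n_\sigma\ge c/K'$. At distance $t$ outside this hull, $Q_0*\mathrm n_\sigma\ge\mathrm n_\sigma(t)/K'$, whereas $|\mu*\mathrm n_\sigma|\le2\mathrm n_\sigma(t+\omega^2)\le\eta\,\mathrm n_\sigma(t)$. Hence, everywhere,
\begin{equation}\label{eq:LR}
\frac{Q_\theta*\mathrm n_\sigma}{Q_0*\mathrm n_\sigma}=1-\theta u,\qquad|u|\le\bar\eta:=CK'\eta,
\end{equation}
where $u$ has mean zero under $Q_0*\mathrm n_\sigma$.

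\smallskip\noindent- \textit{Their spectra.}
The operator $T_{Q_0}$ has rank at most $K'$. Let $\theta\ge1/(2q)$. Then $Q_\theta$ gives mass at least $1/(2qK')$ to each $y_j$ with $L<j\le2K$. The kernel matrix of these points has entries $\int e^{i\xi(y_j-y_l)}\mathrm n_1(\xi)\,d\xi$. Restrict the integral to $|\xi|\le\xi_0=(\frac12+\varepsilon)\omega$. This shows that the matrix dominates $2\omega\,\mathrm n_1(\xi_0)$ times the Toeplitz matrix with entries
\[
\frac1{2\pi}\int_{|t|\le(1/2+\varepsilon)\pi}e^{it(j-l)}\,dt .
\]
By Szeg\H{o}'s theorem [Grenander and Szeg\H{o} (1958)], the eigenvalues of such a matrix are asymptotically distributed as the values of its symbol. Here the symbol is an indicator, so a fraction $\frac12+\varepsilon-o(1)$ of the eigenvalues exceed $1/2$. The size of the matrix is $(2-o(1))K'$. Thus $T_{Q_\theta}$ has at least $(1+\varepsilon)K'$ eigenvalues above
\[
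t_0=\mathrm n_1(\xi_0)/(2qK').
\]
Define
\[
G(\lambda)=\Pi\bigl(1+\omega^{-1}\log(\lambda/t_0)\bigr),\qquad S(\theta)=\sum_aG(\lambda_a(T_{Q_\theta})),
\]
with $G(\lambda)=0$ for $\lambda\le0$. The function $G$ has Lipschitz constant at most $e^\omega/t_0$. We have $S(0)\le K'$, and $S(\theta)\ge(1+\varepsilon)K'$ for $\theta\ge1/(2q)$. If $\theta,\theta'\ge1/(2q)$, then $Q_\theta\le qQ_{\theta'}$. So corresponding eigenvalues agree within a factor $q$, and
\[
|S(\theta)-S(\theta')|\le2K'\omega^{-1}\log q=o(K').
\]

Let $\pi_+$ and $\pi_-$ be the laws of $U/(2q)$, where $U$ is now binomial$(q,1/2)$, conditioned to be even and odd respectively. Their moments of order less than $q$ agree. They give $0$ the masses $2^{1-q}$ and $0$. Consequently
\begin{equation}\label{eq:gap}
\int S\,d\pi_--\int S\,d\pi_+\ge(2^{1-q}\varepsilon-o(1))K' .
\end{equation}

\smallskip\noindent- \textit{Many copies.}
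Let $D=\lfloor d/(2K')\rfloor=n^{\beta-o(1)}$. Let $P$ be the uniform mixture of translates of $Q_{\theta_1},\dots,Q_{\theta_D}$, where the $\theta_l$ are i.i.d.\ from $\pi_+$ or i.i.d.\ from $\pi_-$. We reveal which copy each observation comes from. The experiment then does not depend on the translations, and we let the distances between the copies tend to infinity. The operator $T_P$ has rank at most $d$, and in the limit
\[
\sum_{a\le d}G(D\lambda_a(T_P))=\sum_{l=1}^DS(\theta_l).
\]
By \eqref{eq:gap}, the means of this quantity under the two priors differ by at least $cDK'$. Its standard deviations are at most $2K'\sqrt D$.

Suppose that copy $l$ receives $n_l$ observations. By \eqref{eq:LR}, their likelihood ratio with respect to $\theta_l=0$ is $\sum_j(-\theta_l)^je_j$, where $e_j$ is the $j$th elementary symmetric polynomial in the values of $u$. Under $\theta_l=0$, $\E e_j^2\le\binom{n_l}j\bar\eta^{2j}$. The terms with $j<q$ have the same average under $\pi_+$ and $\pi_-$. Also $\E\binom{n_l}j\le(n/D)^j$. So the total variation distance between the two laws of the data is at most
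\[
D\sum_{j\ge q}(\bar\eta^2n/D)^{j/2}\le n^{\beta-q\varepsilon/2+o(1)}\to0 .
\]
Every estimator of $\sum_lS(\theta_l)$ therefore has mean absolute error at least $cDK'$ under one of the priors. Apply this to $\sum_{a\le d}G(D\hat\lambda_a)$ and use the Lipschitz bound on $G$:
\[
\cR(n,d)\ge cK't_0e^{-\omega}\ge c\exp\{-(1+2\varepsilon)^2\omega^2/8-\omega\}.
\]
We insert \eqref{eq:omega}, recall that $1/(8\sigma^2)=\alpha/2$, and let $\varepsilon\to0$.
\end{proof}

\subsection{The case of inner-product kernels}\label{sec:dot}

Let $k(x,y)=f(x'y)$, where $f(t)=\sum_{j=0}^qf_jt^j$ has nonnegative coefficients, $f_1>0$ and $f(1)=1$. In this section $P$ ranges over all distributions on the unit ball of $\R^p$. We compare two states of knowledge about the noise.

\begin{theorem}\label{thm:dot}
Let $p,d\ge2$.
\begin{itemize}
\item[(a)] Suppose that $\E\|Z\|^{4q}\le\mu$ for a known $\mu$, and that $2qn$ additional independent copies of $Z$ are available. Then $\cR(n,d)\le C(f,\mu)\,r(n,d)$. If $d\le p$, also $\cR(n,d)\ge c(f)\,r(n,d)$.
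\item[(b)] Suppose we know only that $Z=RU/\sqrt p$, where $R$ and $U$ are independent, $|R|\le1$, $\E U=0$, and $\var g(U)\le\E\|\nabla g(U)\|^2$ for all locally Lipschitz $g$. Let the supremum in \eqref{eq:risk} run over these noise distributions as well. Then, with constants depending only on $f$,
\[
\cR(n,d)\asymp1\wedge\Bigl(r(n,d)+\frac dp\Bigr).
\]
\end{itemize}
\end{theorem}

Part (a) applies in particular when the noise distribution is known, and it makes no assumption on the geometry of the noise. The model in (b) is that of El Karoui (2010), with concentration expressed by a Poincar\'e inequality and with radii that are i.i.d.\ and independent of the signal.

\begin{proof}[Proof of Theorem \ref{thm:dot}]
Take $\phi(x)=\bigoplus_j\sqrt{f_j}\,x^{\otimes j}$ and $\Phi(x)=\phi(x)\phi(x)^*$, so that $\|\Phi(x)\|_1=f(\|x\|^2)$. For $d\le p$, Proposition \ref{prop:lower} applies to orthonormal vectors, with $\nu=1-f_0$. This gives the lower bound $c\,r(n,d)$ in both parts.

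\smallskip\noindent- \textit{Upper bound in (a).}
We use an exact form of simulation extrapolation [Cook and Stefanski (1994)]. Let $\mathcal Eg(y)=\E g(y+Z)$. The map $I-\mathcal E$ lowers the degree of a polynomial, and the entries of $\Phi$ have degree at most $2q$. So $(I-\mathcal E)^{2q+1}\Phi=0$. With fresh copies $Z^{(j)}$ of the noise, the operator
\[
A=\sum_{t=1}^{2q+1}(-1)^{t-1}\binom{2q+1}t\,\Phi\bigl(X+Z^{(2)}+\dots+Z^{(t)}\bigr)
\]
therefore satisfies $\E(A\mid Y)=\Phi(Y)$. Moreover $\E\|A\|_1^2\le C(f,\mu)$, and Theorem \ref{thm:mean} applies.

\smallskip\noindent- \textit{Upper bound in (b).}
Apply the Poincar\'e inequality to $v'U$ and $(v'U)^2$, and inductively to powers of $\|U\|$. This gives $\E(v'U)^2\le\|v\|^2$, $\E(v'U)^4\le5\|v\|^4$ and $\E\|U\|^j\le C_jp^{j/2}$. By Theorem \ref{thm:mean}, the eigenvalues of $\E\Phi(X)$ can be estimated with risk $Cr(n,d)$. The zero estimator has risk at most $1$. So it is enough to show that
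\begin{equation}\label{eq:weyl}
|\lambda_a(\E\Phi(X))-\lambda_a(T_P)|\le C/p\qquad\text{for every }a .
\end{equation}

Let $\bar\phi=\E(\phi(X)\mid Y,R)$. For a unit vector $v$ in feature space,
\[
\|\nabla_x\langle v,\phi(x)\rangle\|^2\le f'(\|x\|^2)+\|x\|^2f''(\|x\|^2).
\]
Hence $\var(\langle v,\phi(X)\rangle\mid Y,R)\le C/p$, and $\|\E\Phi(X)-\E\bar\phi\bar\phi^*\|\le C/p$.

The operator $\E\bar\phi\bar\phi^*$ has the same nonzero eigenvalues as the integral operator with kernel
\[
\bar k=\E[f(X_1'X_2)\mid Y_1,R_1,Y_2,R_2].
\]
Conditionally, $X_1'X_2-Y_1'Y_2$ has mean zero and fourth moment at most $C/p^2$. Taylor's formula and the Cauchy--Schwarz inequality give $|\bar k-f(Y_1'Y_2)|\le C/p$. Two applications of Weyl's inequality yield \eqref{eq:weyl}.

\smallskip\noindent- \textit{Lower bound in (b).}
Let $j=d\wedge p$, and let $U$ be uniform on $[-1,1]^j\times\{0\}^{p-j}$. Its Poincar\'e constant is $4/\pi^2<1$. The data $X=U/\sqrt p$ may be pure signal, and then $\lambda_a(T_P)\ge f_1/(3p)$ for $a\le j$. They may also be pure noise with $Y=0$, and then $\lambda_a(T_P)=0$ for $a\ge2$. So $\cR(n,d)\ge f_1(j-1)/(6p)\ge c(1\wedge d/p)$. This also settles the case $d>p$.
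\end{proof}

\subsection{Practical consequences of the results}

\paragraph{The estimator is a kernel method.}
Suppose each $A_j$ is a finite combination of operators $\phi(x)\phi(x)^*$, as in Section \ref{sec:dot}. Then $W(s,\zeta)$ is a function of the kernel matrix of the points involved. For example, let $A_j=\phi(X_j)\phi(X_j)^*$ with $k(x,x)=1$. Let $\mathsf K$ be the $M\times M$ kernel matrix and $\mathsf L$ its strictly upper triangular part. Expanding the product gives
\[
W(s,\zeta)=\tr\bigl[\mathsf K\,((1-\zeta)I-is\mathsf L)^{-1}\bigr].
\]

\paragraph{Eigenspaces.}
In Section \ref{sec:id}, suppose that $\Gamma=\int|\varphi|^{-4}d\Lambda$ is finite, and take $E=\R^p$. The average of the $A(X_i)$ estimates $S_P$ with mean Hilbert--Schmidt error at most $\Gamma/\sqrt n$. By the Davis--Kahan theorem, the eigenspaces of separated eigenvalues are recovered too. This includes multivariate $t$ noise, although El Karoui (2010) showed that elliptical noise distorts the eigenvectors of the raw Gaussian kernel matrix.

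\paragraph{Repeated measurements.}
Let $k(x,x)\le1$, and suppose that each signal is measured twice, giving conditionally i.i.d.\ $X$ and $\widetilde X$. The noise may be unknown and may depend on the signal. Apply Theorem \ref{thm:mean} to the self-adjoint part of $\phi(X)\phi(\widetilde X)^*$. It estimates, at rate $r(n,d)$, the eigenvalues of the pure signal operator with the smoothed kernel $\E[k(X_1,X_2)\mid Y_1,Y_2]$.

\section{Conclusions}

Noise of the same size as the signal changes the kernel matrix, but it often removes very little information about the spectrum of the signal. For the Gaussian kernel and known Gaussian noise, it costs a constant factor when its standard deviation in every direction is below half the bandwidth, and a power of $n$ when it is above. In either case $n\log n$ is the limit on the number of eigenvalues that can be learned. Within the classes we considered, the rate depends more on what is known about the noise than on whether it is spherical or elliptical.

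Our rates are worst-case rates over signal distributions, and faster ones may hold on a fixed manifold. Above the threshold we determined the exponent of the risk but not its subpolynomial factors. Our constants grow exponentially with $\tr(\Sigma)/h^2$, and we do not claim that this dependence is optimal. Indefinite kernels, such as the sigmoid kernel, are not covered.

\end{document}
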